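\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathsf K}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathscr B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}[1]{(\mathsf A_{#1})}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\supp}{supp}

\title[Schauder estimates for germs at all exponents]{Schauder estimates for germs:\\
all exponents and the exact class of operators}
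\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46F10; 60L30; 42B20}
\keywords{Germs, Schauder Estimates, Modelled Distributions, Singular Integrals}

\begin{document}

\begin{abstract}
We determine which operators of finite range satisfy the Schauder estimates for coherent germs of
Broux, Caravenna and Zambotti, for every order and all values of the exponents. The condition is
already forced by Hairer's multilevel estimates. At the integer exponents excluded so far, and for
models that are not compatible with the kernel, we prove estimates with one logarithm, identify the
terms that produce it, and show that it is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator that gains $\beta$ derivatives on H\"older--Zygmund spaces usually gains them on local
expansions as well. In the theory of regularity structures this principle takes the form of the
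\emph{multilevel Schauder estimates} \cite[Theorem~5.12]{Hai14}. Broux, Caravenna and Zambotti
\cite{BCZ24} recast it for \emph{germs}, that is, families $F=(F_x)_{x\in\R^d}$ of distributions.
Let $F$ be $(\alpha,\gamma)$-coherent with a reconstruction $\cR F$, and let $\K$ be a
$\beta$-regularising kernel. They prove that
\begin{equation}\label{eq:KF}
 (\cK F)_x=\K F_x-\sum_{|k|<\gamma+\beta}\partial^k\big(\K\{F_x-\cR F\}\big)(x)\,
 \frac{(\cdot-x)^k}{k!}
\end{equation}
is $((\alpha+\beta)\wedge0,\gamma+\beta)$-coherent and that $\cR(\cK F)=\K\cR F$. We call this
conclusion the \emph{loss-free estimates}. Their theorem assumes pointwise bounds on the derivatives
of a dyadic decomposition of $\K$, together with
\begin{equation}\label{eq:old}
 \beta>0,\qquad \gamma\ne0,\qquad \alpha+\beta\neq0,\qquad \gamma+\beta\notin\N_0 .
\end{equation}
Its multilevel version also assumes that the model is \emph{compatible} with $\K$.

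This paper determines which of these assumptions are needed. We call $\K$ \emph{admissible} if its
adjoint maps a localised test function with enough vanishing moments to a weighted $\ell^1$ sum of
pieces at larger scales. We call it \emph{strictly admissible} if moments of order $<\gamma+\beta$
are enough (Definition~\ref{def:adm}). Our first result has no exceptional exponents.

\begin{theorem}[The exact class of operators]\label{thm:A}
Let $\alpha\le0$, $\gamma\ge\alpha$ and $\beta\in\R$. The loss-free estimates hold for all
$(\alpha,\gamma)$-coherent germs with a reconstruction if and only if $\K$ is strictly admissible
and, in case $\alpha+\beta=0$, maps distributions of regularity $\alpha$ to locally bounded
functions.

For $\gamma+\beta\notin\N_0$, strict admissibility is the same as admissibility. A convolution is
admissible if and only if its Littlewood--Paley blocks satisfy
\begin{equation}\label{eq:LP}
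 \sup_{n\ge0}\ 2^{n\beta}\int_{\R^d}|\Delta_n\K(z)|\,(1+2^n|z|)^{\gamma-\alpha}\,dz<\infty .
\end{equation}
\end{theorem}

\noindent The precise statements are Theorems~\ref{thm:char} and~\ref{thm:crit}. The kernels of
\cite{BCZ24} are all admissible, but for $\gamma+\beta\in\N_0$ they need not be strictly admissible.
Our second result describes what happens then. We write $\ell(t)=\log(2+1/t)$.

\begin{theorem}[Schauder estimates at all exponents]\label{thm:B}
If $\K$ is admissible, the germ \eqref{eq:KF} satisfies the loss-free estimates up to two additive
terms. At scale $\lambda$, and with $D=\lambda+|x-y|$, they are
\[
 D^{\gamma+\beta}\log(D/\lambda)\quad\text{if }\alpha+\beta=0,\qquad\qquad
 D^{\gamma+\beta}\,\ell(D)\quad\text{if }\gamma+\beta\in\N_0 .
\]
Both are sharp, already for Riesz potentials and Riesz transforms.
\end{theorem}

\noindent See Theorems~\ref{thm:germs} and~\ref{thm:sharp}. Our third result concerns germs
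$F_x=\sum_i f^i(x)\Pi^i_x$ given by a modelled distribution $f$ and a model $\Pi$.

\begin{theorem}[Multilevel Schauder estimates]\label{thm:C}
If $\K$ is admissible, the multilevel Schauder estimates hold for all exponents and without
compatibility, up to explicit terms of logarithmic size. Conversely, if they hold in this form for
the models $\{\xi\,(\cdot-x)^k\}_k$, with $\xi$ a single distribution, then $\K$ is admissible.
\end{theorem}

\noindent See Theorems~\ref{thm:multi} and~\ref{thm:nec}. We point out four further features.
\begin{enumerate}
\item \emph{The order is arbitrary.} Singular integrals, fractional Laplacians and
pseudodifferential operators are covered. Under the usual off-diagonal bounds, admissibility is
equivalent to the classical Schauder estimate at the single exponent $\alpha$.
\item \emph{There is no loss at $\gamma=0$ for classical kernels}, although the Reconstruction
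Theorem loses a logarithm there. Theorem~\ref{thm:zero} gives the exact condition on $\K$.
\item \emph{No larger model removes the loss at $\gamma+\beta\in\N_0$.} The lower bound holds for
approximation from any finite-dimensional space of distributions.
\item \emph{Necessity is proved on a small class of germs}, those describing Young products. Hence
the estimates for germs and for modelled distributions single out the same operators.
\end{enumerate}

Schauder estimates for local expansions have been extended to Besov norms \cite{HL17,Hos23}, to
$\gamma\le0$ given a reconstruction \cite{BCZ24,HS24}, to homogeneous groups \cite{MS23} and to
manifolds \cite{CDRS26}. A proof by scaling is given in \cite{SS24}. Forstner and Saal \cite{FS21}
lift singular integrals that are derivatives of smoothing kernels. These works give sufficient
conditions, and we know of no earlier necessary and sufficient one. We keep the isotropic, uniform
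setting of \cite{BCZ24} and do not treat anisotropic scalings or $L^p$ norms.

Several of our tools are classical. The bound \eqref{eq:two} is of the two-microlocal type
introduced by Bony \cite{Bon86}; see \cite{Sak23} for sufficient conditions on operators in such
spaces. Logarithms at integer pointwise exponents are familiar from \cite{CaZy61,Jaf91,Mey98}.
Admissibility is a condition of the ``atoms to molecules'' kind \cite{TW80}. For $\gamma=\alpha$,
\eqref{eq:LP} is Taibleson's multiplier condition \cite{Tai65}.

\subsection*{Organisation of the paper}
Section~\ref{sec:class} fixes notation and introduces admissible operators. Sections~\ref{sec:I}
and~\ref{sec:II} state the results for germs and for modelled distributions, which are proved in
Sections~\ref{sec:pI} and~\ref{sec:pII}. The Appendix proves the explicit criteria for
admissibility.

\section{Classical results and admissible operators}\label{sec:class}

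Throughout, $\alpha\le0$, $\gamma\ge\alpha$ and $\beta\in\R$ are fixed, and we set
\[
 \theta=\gamma-\alpha,\qquad \alpha'=(\alpha+\beta)\wedge0,\qquad \gamma'=\gamma+\beta .
\]

\subsection{Test functions and distributions}
We write $B(x,R)$ for closed balls, $\X^k_x=(\cdot-x)^k/k!$,
$\psi_x^\lambda=\lambda^{-d}\psi((\cdot-x)/\lambda)$ and $\psi^\lambda=\psi^\lambda_0$. Let $\B^r$ be
the set of $\psi\in\cD(B(0,1))$ with $\|\psi\|_{C^r}\le1$. Let $\B^r_c$ be the subset annihilating
polynomials of degree $\le c$, which is no constraint if $c<0$. For $h\in\cD'$ put
\[
 [h]_{y,\mu}=\sup_{\psi\in\B^r}|h(\psi_y^\mu)|,\qquad
 [h]^c_{y,\mu}=\sup_{\varphi\in\B^r_c}|h(\varphi_y^\mu)| .
\]
The integer $r>-\alpha$ is fixed, as large as the operator and the data require. If
$B(y,\mu)\subset B(x,\lambda)$ and $\lambda\lesssim\mu$, then $[h]_{y,\mu}\lesssim[h]_{x,\lambda}$,
and likewise for $[h]^c$. We refer to this as \emph{recentring}.

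All bounds $\lesssim$ are uniform for points in a compact set and scales in a bounded subset of
$(0,\infty)$. The constant in a conclusion is controlled by the constants in the hypotheses, taken
on larger such sets. In particular, the linear maps that we construct are continuous.

We fix $\chi\in\cD(B(0,2))$ equal to $1$ near $B(0,1)$.

\subsection{H\"older--Zygmund spaces}
The local space $\cZ^s=B^s_{\infty,\infty,\mathrm{loc}}$ is characterised by
$[h]^c_{y,\mu}\lesssim\mu^s$ and $[h]_{y,1}\lesssim1$, for any $c\ge\lfloor s\rfloor$ and $r>-s$.
Let $\cC^\alpha$ be the space of $u$ with $[u]_{y,\mu}\lesssim\mu^\alpha$. It is $\cZ^\alpha$ for
$\alpha<0$ and $L^\infty_{\mathrm{loc}}$ for $\alpha=0$. Set
\[
 E=B^{-\alpha}_{1,1}(\R^d)\quad\text{if }\alpha<0,\qquad E=L^1(\R^d)\quad\text{if }\alpha=0 .
\]
We use the following standard facts \cite{Tri83,FH20}. The dual $E'$ consists of the $u$ with
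$\sup_{y\in\R^d,\mu\le1}\mu^{-\alpha}[u]_{y,\mu}<\infty$, with equivalent norms. Test functions are
dense in $E$. Translations, dilations and multiplication by test functions are bounded on $E$. For
any integer $q>-\alpha$,
\begin{equation}\label{eq:interp}
 \|g\|_E\lesssim t^\alpha\sum_{|l|\le q}t^{|l|}\|\partial^lg\|_{L^1},\qquad 0<t\le1 .
\end{equation}
Suppose that
\begin{equation}\label{eq:loc}
 [u]_{z,\mu}\le M\mu^\alpha\qquad\text{for }|z-x|\le5R,\ \mu\le2R .
\end{equation}
Then $\chi(\cdot/2)\,u(x+R\,\cdot)$ has norm $\lesssim MR^\alpha$ in $E'$, and therefore
\begin{equation}\label{eq:pair}
 |u(g_x^R)|\lesssim MR^\alpha\|g\|_E\qquad\text{for $g\in E$ supported in }B(0,2).
\end{equation}

\subsection{Admissible operators}
An \emph{operator $\K$ of range $\rho\ge1$} is given by a linear map $\K^*\colon\cD\to E$ such that
$\supp\K^*\psi\subset\supp\psi+B(0,\rho)$ and $\|\K^*\psi\|_E\lesssim\|\psi\|_{C^r}$ for $\psi$
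supported in any fixed compact set. It acts on $u\in\cC^\alpha$ by $\K u(\psi)=u(\K^*\psi)$. For a
kernel, $\K^*\psi(y)=\int\psi(x)\K(x,y)\,dx$.

Given $\lambda\in(0,1]$, let $R_j=2^j\lambda$ and let $J$ be the least integer with
$R_J\ge\lambda+\rho$. Then $J\ge1$ and $1\le R_J\le2(1+\rho)$. Given also $x$, set
\begin{equation}\label{eq:part}
 \chi_0=\chi\Big(\frac{\cdot-x}{R_0}\Big),\qquad
 \chi_j=\chi\Big(\frac{\cdot-x}{R_j}\Big)-\chi\Big(\frac{\cdot-x}{R_{j-1}}\Big)\quad(j\ge1).
\end{equation}
These are supported in $\Omega_0=B(x,2\lambda)$ and $\Omega_j=\{y:R_j/2\le|y-x|\le2R_j\}$
respectively.

\begin{definition}[Admissibility]\label{def:adm}
Let $c\in\mathbb Z$. The operator $\K$ satisfies $\A c$ if, for some $r$ and all $\varphi\in\B^r_c$,
$x\in\R^d$, $\lambda\in(0,1]$, there are $g_j\in E$ supported in $B(0,2)$ with
\begin{equation}\label{eq:adm}
 \K^*\varphi_x^\lambda=\sum_{j=0}^J(g_j)_x^{R_j},\qquad
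 \sum_{j=0}^J2^{j\gamma}\|g_j\|_E\lesssim\lambda^\beta .
\end{equation}
It is \emph{admissible} if $\A c$ holds for some $c$, and hence for all larger $c$. It is
\emph{strictly admissible} if $\A{c_*}$ holds, where $c_*$ is the largest integer $<\gamma+\beta$.
\end{definition}

\begin{remark}[Regularising kernels]
Let $\K=\sum_n\K_n$ be $\beta$-regularising of order $(m,r)$ and range $\rho_0$ in the sense of
\cite{BCZ24}, with $\beta>0$, $m>\gamma+\beta$ and $r>-\alpha$. Let $\varphi\in\B^r_{m-1}$. By
\cite[Lemma~5.8]{BCZ24}, $\K_n^*\varphi_x^\lambda$ equals $2^{-\beta n}\zeta_x^{2\lambda}$ if
$\rho_02^{-n}\le\lambda$, and $2^{-\beta n}(2^n\lambda)^m\zeta_x^{2\rho_02^{-n}}$ otherwise. Here the
functions $\zeta$ are supported in $B(0,1)$ and bounded in $C^r$. Grouping by scale gives
$\|g_j\|_E\lesssim\lambda^\beta2^{j(\beta-m)}$, so $\K$ is admissible.
\end{remark}

In the two main situations admissibility is explicit. We denote by $(\Delta_n)_{n\ge0}$ the
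inhomogeneous Littlewood--Paley blocks.

\begin{theorem}[Criteria for admissibility]\label{thm:crit}
\leavevmode
\begin{enumerate}
\item Convolution with a compactly supported distribution $\K$ is admissible if and only if
\eqref{eq:LP} holds.
\item Let $m>\gamma+\beta$ and $q>-\alpha$ be in $\N_0$. Suppose that off the diagonal $\K$ is given
by a kernel of class $C^{m,q}$ with
\[
 |\partial_1^k\partial_2^l\K(z,y)|\lesssim|z-y|^{\beta-d-m-|l|},\qquad |k|=m,\ |l|\le q .
\]
Then $\K$ is admissible if and only if it maps $\cC^\alpha$ continuously to $\cZ^{\alpha+\beta}$.
\end{enumerate}
\end{theorem}

Thus every pseudodifferential operator of class $S^{-\beta}_{1,0}$ and finite range is admissible,
for all $\alpha$ and $\gamma$. This includes Riesz transforms, the entries of the Leray projection
and fractional Laplacians, once their kernels are cut off at large distance.

\section{Main result I: Schauder estimates for germs}\label{sec:I}

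\subsection{Germs and reconstruction}
We use the notions of \cite{CZ20,BCZ24}.

\begin{definition}
A \emph{germ} is a family $(F_x)_{x\in\R^d}$ in $\cD'$ such that $x\mapsto F_x(\psi)$ is measurable
for each $\psi\in\cD$. It is \emph{$\bar\alpha$-homogeneous} if
$[F_x]_{x,\lambda}\lesssim\lambda^{\bar\alpha}$, and \emph{$(\alpha,\gamma)$-coherent} if
\[
 [F_x-F_y]_{y,\lambda}\lesssim\lambda^\alpha(\lambda+|x-y|)^{\gamma-\alpha}.
\]
A distribution $\cR F$ is a \emph{$\gamma$-reconstruction} of $F$ if $(F_x-\cR F)_x$ is
$\gamma$-homogeneous.
\end{definition}

Coherent germs with $\alpha>0$ are constant, so nothing is lost by our assumption $\alpha\le0$. An
$(\alpha,\gamma)$-coherent germ has a $\gamma$-reconstruction whenever $\gamma\neq0$, and it is
unique if $\gamma>0$ \cite[Theorem~5.1]{CZ20}. Given one, the germ $U_x=F_x-\cR F$ satisfies
\begin{equation}\label{eq:two}
 [U_x]_{y,\mu}\lesssim\mu^\alpha(\mu+|y-x|)^{\gamma-\alpha}.
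\end{equation}
Conversely, any germ satisfying \eqref{eq:two} is coherent with reconstruction $0$. In particular,
if a distribution $u$ satisfies \eqref{eq:two} at one point $x_0$, then the \emph{one-point germ},
defined by $F_{x_0}=u$ and $F_x=0$ for $x\ne x_0$, is coherent.

\subsection{Schauder estimates for coherent germs}
Let $\K$ be admissible. Fix an integer $c\ge\max\{0,\gamma'\}$ for which $\A c$ holds. Fix also
$\eta\in\cD(B(0,1))$ with $\int\eta=1$ and $\int\eta(z)z^l\,dz=0$ for $1\le|l|\le c$. We write
$\partial^kh(x)=\lim_{\lambda\downarrow0}\partial^kh(\eta_x^\lambda)$ when the limit exists, and we
set
\begin{equation}\label{eq:H}
 H_x=\K U_x-\sum_{|k|<\gamma'}\partial^k(\K U_x)(x)\,\X^k_x,\qquad
 b^k_x(\lambda)=\partial^k(\K U_x)(\eta_x^\lambda)\quad\text{for }|k|=\gamma' .
\end{equation}
The coefficients $b^k$ only occur when $\gamma'\in\N_0$. Whenever $\K\cR F$ is defined, the germ
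\eqref{eq:KF} is $\cK F=\K\cR F+H$. The homogeneity of $H$ thus expresses that
$\cR(\cK F)=\K\cR F$, and the coherence of $H$ is that of $\cK F$.

\begin{theorem}[Schauder estimates at all exponents]\label{thm:germs}
Let $\K$ be admissible, and let $F$ be $(\alpha,\gamma)$-coherent with a $\gamma$-reconstruction.
The derivatives in \eqref{eq:H} exist and are locally bounded, and the following hold.
\begin{enumerate}
\item We have $|b^k_x(\lambda)|\lesssim\ell(\lambda)$ and
\begin{equation}\label{eq:hom}
 \Big[H_x-\sum_{|k|=\gamma'}b^k_x(\lambda)\,\X^k_x\Big]_{x,\lambda}\lesssim\lambda^{\gamma'}.
\end{equation}
\item With $D=\lambda+|x-y|$,
\begin{equation}\label{eq:coh}
 [H_x]_{y,\lambda}+[H_x-H_y]_{y,\lambda}\lesssim\lambda^{\alpha'}D^{\gamma'-\alpha'}
 +D^{\gamma'}\Big\{\one_{\alpha+\beta=0}\log\frac D\lambda+\one_{\gamma'\in\N_0}\,\ell(D)\Big\}.
\end{equation}
\item If $F$ is $\bar\alpha$-homogeneous with $\alpha\le\bar\alpha\le\gamma$, then
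$[(\cK F)_x]_{x,\lambda}\lesssim\lambda^{(\bar\alpha+\beta)\wedge0}
\big(1+\one_{\bar\alpha+\beta=0}\,\ell(\lambda)\big)$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:old} we recover the estimates of \cite[Theorem~3.17]{BCZ24}. The next result says
exactly when they hold.

\begin{theorem}[Characterisation of the loss-free estimates]\label{thm:char}
For an operator $\K$ of finite range, the following are equivalent.
\begin{enumerate}
\item[(i)] $\K$ is strictly admissible and, if $\alpha+\beta=0$, it maps $\cC^\alpha$ continuously
to $L^\infty_{\mathrm{loc}}$.
\item[(ii)] For every $(\alpha,\gamma)$-coherent germ $F$ with a $\gamma$-reconstruction, there are
polynomials $P_x$ of degree $<\gamma'$ such that $H_x=\K U_x-P_x$ is $\gamma'$-homogeneous and
$(\alpha',\gamma')$-coherent. The order $r$ is independent of $F$, and the constants are controlled
by those in \eqref{eq:two}.
\end{enumerate}
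If $\gamma'\notin\N_0$, every admissible operator is strictly admissible.
\end{theorem}

\subsection{The case $\gamma=0$}
If $\alpha=\gamma=0$, then $F_0$ is a $0$-reconstruction of $F$. For $\alpha<0$ there may be none.
Indeed, the germ $F_x=\log|\cdot-x|$ is $(\alpha,0)$-coherent. A $0$-reconstruction would satisfy
$\cR F(\eta_x^\lambda)=\log\lambda+O(1)$ locally uniformly in $x$, which is impossible for a
distribution. We call $\cR F$ a \emph{weak reconstruction} if
\[
 [F_x-\cR F]^0_{x,\lambda}\lesssim1,\qquad[F_x-\cR F]_{x,\lambda}\lesssim\ell(\lambda).
\]

\begin{theorem}[Schauder estimates for $\gamma=0$]\label{thm:zero}
Let $\alpha<0=\gamma$. Every $(\alpha,0)$-coherent germ has a weak reconstruction, which can be
chosen to depend linearly on it. If $\K$ is admissible, parts (1) and (2) of
Theorem~\ref{thm:germs} hold for all such germs and all weak reconstructions if and only if $\K$
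maps $\cZ^0$ continuously to $\cZ^\beta$. In that case Theorem~\ref{thm:multi} also holds with weak
reconstructions.
\end{theorem}

The condition holds for every admissible convolution, by \eqref{eq:LP}. It also holds for
regularising kernels that preserve constants \cite[Theorem~2.13]{BCZ24}. For these operators the
estimates at $\gamma=0$ are loss-free as soon as $\beta\notin\N_0$ and $\alpha+\beta\ne0$.

\subsection{Sharpness of the logarithms}
Let $\K$ be convolution with a compactly supported distribution, and let $N\in\N_0$. We call $\K$
\emph{nondegenerate at order $N$} if, for some $|k|=N$, the derivative $\partial^k\K$ agrees near
$0$ with a homogeneous distribution of degree $\beta-d-N$ that is not a polynomial on
$\R^d\setminus\{0\}$. For $d\ge2$ this holds at every order for the truncated Riesz potentials
($0<\beta<d$) and Riesz transforms ($\beta=0$).

\begin{theorem}[The logarithms are sharp]\label{thm:sharp}
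In (1) and (2), let $N=\gamma+\beta\in\N_0$ and let $\K$ be nondegenerate at order $N$.
\begin{enumerate}
\item Let $V\subset\cD'$ be finite-dimensional. There is a modelled distribution of order $\gamma$
for the polynomial model (the zero germ if $\gamma\le0$), with a $\gamma$-reconstruction $u$, such
that
\[
 \limsup_{\lambda\downarrow0}\frac{[\K u-v]_{0,\lambda}}{\lambda^N\ell(\lambda)}>0
 \qquad\text{for every }v\in V .
\]
\item There is an $(\alpha,\gamma)$-coherent germ $F$ with the following property. For any
polynomials $P_x$ of degree $\le N$, the germ $G_x=\K F_x-P_x$ satisfies no bound
$[G_0-G_y]_{0,\lambda}\le\lambda^Ne(\lambda)$, $|y|\le\lambda\le1$, with $e$ finite and $e=o(\ell)$
at $0$.
\item Let $\alpha+\beta=0$ and let $\K$ be nondegenerate at order $0$. There are an
$(\alpha,\gamma)$-coherent germ $F$ and a point $x_0$ such that, for any polynomials $P_x$ and
$G_x=\K F_x-P_x$, we have $[G_{x_0}-G_0]_{0,2^{-n}}\gtrsim n$ for large $n$.
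\end{enumerate}
\end{theorem}

The distributions of a model span a finite-dimensional space. By (1), no model whatsoever can
represent all the $\K\cR F$ with an error smaller than $\lambda^N\ell(\lambda)$.

\begin{remark}[Nondegeneracy is needed]
Let $\K$ be smooth off the origin. Suppose that near $0$ each $\partial^k\K$, $|k|=N$, is
homogeneous of degree $\beta-d-N=-d-\gamma$, but that $\K$ is degenerate at order $N$. Then
$\partial^k\K$ is a test function plus a combination of the $\partial^l\delta$ with $|l|=\gamma$.
Hence $b^k$ is bounded, by \eqref{eq:two}. This is the case for integration in one variable, with
$N\ge1$.
\end{remark}

\section{Main result II: multilevel Schauder estimates}\label{sec:II}

\subsection{Models and modelled distributions}
Following \cite{BCZ24}, a \emph{model} consists of a finite set $I$, possibly empty, of
$\alpha_i$-homogeneous germs $\Pi^i$, $i\in I$, and of numbers $\Gamma^{ji}_{xy}$ with
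$\Pi^i_y=\sum_j\Pi^j_x\Gamma^{ji}_{xy}$. We take $\alpha\le\alpha_i<\gamma$ and assume that
\begin{equation}\label{eq:M}
 [\Pi^i_x]_{y,\mu}\lesssim\mu^\alpha(\mu+|y-x|)^{\alpha_i-\alpha}.
\end{equation}
This is automatic for \emph{Hairer models}. By this we mean that, as in \cite{Hai14}, $\Gamma$ has
the group property, is unipotent and triangular with respect to the $\alpha_i$, and satisfies the
\emph{analytic bound} $|\Gamma^{ji}_{xy}|\lesssim|x-y|^{\alpha_i-\alpha_j}$. An example is the
polynomial model $\X^k$, with homogeneities $|k|$ and
$(\Gamma^\poly)^{lk}_{xy}=\one_{l\le k}(x-y)^{k-l}/(k-l)!$.

A \emph{modelled distribution} of order $\gamma$ is a measurable, locally bounded
$f\colon\R^d\to\R^I$ such that
\[
 \delta^i_{xy}:=\sum_j\Gamma^{ij}_{xy}f^j(y)-f^i(x)\qquad\text{satisfies}\qquad
 |\delta^i_{xy}|\lesssim|x-y|^{\gamma-\alpha_i}.
\]
The germ $F_x=\langle f,\Pi\rangle_x=\sum_if^i(x)\Pi^i_x$ is $(\alpha,\gamma)$-coherent, because
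$F_y-F_x=\sum_i\delta^i_{xy}\Pi^i_x$. It is also $\alpha$-homogeneous, so its reconstructions lie in
$\cC^\alpha$.

\subsection{Schauder estimates for modelled distributions}
We use the new model and modelled distribution of \cite[Section~4.2]{BCZ24}. They are indexed by
$\hat I=I\sqcup\{k\in\N_0^d:|k|<\gamma'\}$, with homogeneities $\alpha_i+\beta$ and $|k|$. Let
$A^{ik}_x=\partial^k(\K\Pi^i_x)(x)$ if $|k|<\alpha_i+\beta$, and $A^{ik}_x=0$ otherwise. Then
\begin{align*}
 \hat\Pi^i_x&=\K\Pi^i_x-\sum_kA^{ik}_x\X^k_x,&\hat\Pi^k_x&=\X^k_x,\\
 \hat f^i(x)&=f^i(x),&\hat f^k(x)&=\sum_if^i(x)A^{ik}_x-\partial^k(\K U_x)(x).
\end{align*}
The matrix $\hat\Gamma$ has blocks $\hat\Gamma^{ji}=\Gamma^{ji}$, $\hat\Gamma^{jk}=0$,
$\hat\Gamma^{lk}=(\Gamma^\poly)^{lk}$ and
\[
 \hat\Gamma^{li}_{xy}=\sum_jA^{jl}_x\Gamma^{ji}_{xy}-\sum_k(\Gamma^\poly)^{lk}_{xy}A^{ik}_y .
\]
We define $\hat\delta$ from $\hat\Gamma$ and $\hat f$ in the same way as $\delta$. For
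$|k|=\alpha_i+\beta$ we set $a^{ik}_x(\lambda)=\partial^k(\K\Pi^i_x)(\eta_x^\lambda)$.

\begin{theorem}[Multilevel Schauder estimates]\label{thm:multi}
Let $\K$ be admissible, and let $f$ be a modelled distribution of order $\gamma$ with a
$\gamma$-reconstruction. The objects above are well defined, $\hat f$ is locally bounded,
$\hat\Pi_y=\hat\Pi_x\hat\Gamma_{xy}$ and $\langle\hat f,\hat\Pi\rangle=\cK\langle f,\Pi\rangle$.
Moreover $|a^{ik}_x(\lambda)|\lesssim\ell(\lambda)$ and
\begin{equation}\label{eq:hatPi}
 \Big[\hat\Pi^i_x-\sum_{|k|=\alpha_i+\beta}a^{ik}_x(\lambda)\X^k_x\Big]_{x,\lambda}
 \lesssim\lambda^{\alpha_i+\beta}.
\end{equation}
We have $\hat\delta^i=\delta^i$ for $i\in I$. For $|l|<\gamma'$ and $t=2|x-y|>0$,
\begin{equation}\label{eq:hatf}
 \Big|\hat\delta^l_{xy}+\sum_{i:\,\alpha_i+\beta=|l|}a^{il}_x(t)\,\delta^i_{xy}
 -\sum_{|k|=\gamma'}(\Gamma^\poly)^{lk}_{xy}\,b^k_y(t)\Big|\lesssim|x-y|^{\gamma'-|l|}.
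\end{equation}
If $\Gamma$ satisfies the analytic bound, then
$|\hat\Gamma^{li}_{xy}|\lesssim|x-y|^{\alpha_i+\beta-|l|}\,\ell(|x-y|)$, and the logarithm is absent
if the coefficients $a$ are locally bounded uniformly in $\lambda$.
\end{theorem}

So the usual bounds hold with at most one factor $\ell$, and it arises only through $a$ and $b$.
When these coefficients are absent or bounded, $(\hat\Pi,\hat\Gamma)$ is a model in the sense of
\cite{BCZ24} and $\hat f$ is a modelled distribution of order $\gamma+\beta$. The compatibility
assumption of \cite{BCZ24} makes $a$ bounded. Boundedness of $a$ is also necessary for $\hat\Pi$ to
be a model, since $a^{ik}_x(\lambda)=\partial^k\hat\Pi^i_x(\eta_x^\lambda)$.

\begin{remark}[Models without \eqref{eq:M}]
Admissibility and \eqref{eq:M} are used only to know that $h=\K\Pi^i_x$ and $h=\K U_x$ satisfy
\eqref{eq:weakdiag} below, with $s=\alpha_i+\beta$ and $s=\gamma'$. For a regularising kernel of
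order $(m,r)$, with $m>\gamma+\beta$ and $r$ at least the order of the model, this is
\cite[Theorem~5.4]{BCZ24}. Hence Theorem~\ref{thm:multi} also holds for all the models and kernels
of \cite[Theorem~4.13]{BCZ24}, with compatibility and $\gamma+\beta\notin\N_0$ both dropped.
\end{remark}

\begin{remark}[Incompatible models]
Let $\alpha+\beta=0$ and $0<\theta<1$, and let $u$ be the distribution in the proof of
Theorem~\ref{thm:sharp}(3). Take the one-element model $\Pi_x=u$ and $f(x)=|x|^\theta$. Its
coefficient $a$ at $x=0$ and $\lambda=2^{-n}$ equals $n+O(1)$. By \eqref{eq:hatPi} and
\eqref{eq:hatf}, both $\hat\Pi$ and $\hat f$ lose a full logarithm. Unlike
Theorem~\ref{thm:sharp}(1), this statement only concerns the model $\hat\Pi$ above.
\end{remark}

\subsection{Necessity of admissibility}
Even the weakest consequence of the multilevel estimates forces our assumption on $\K$.

\begin{theorem}[Necessity]\label{thm:nec}
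Let $\K$ be an operator of finite range, and fix $r$ and $c\in\mathbb Z$. Suppose that
\begin{equation}\label{eq:nec}
 [\K(F_x-\cR F)]^c_{x,\lambda}\lesssim\lambda^{\gamma+\beta}
\end{equation}
whenever $F=\langle f,\Pi\rangle$ for a Hairer model with homogeneities in $[\alpha,\gamma)$ and a
modelled distribution $f$ of order $\gamma$, and $\cR F$ is a $\gamma$-reconstruction. Suppose that
the constant is controlled by the bounds on $\Pi$, $\Gamma$, $f$ and $F-\cR F$. Then $\K$ satisfies
$\A c$. It suffices to assume \eqref{eq:nec} for the polynomial model and the models
$(\xi\X^k)_{|k|<\theta}$ with $\xi\in\cC^\alpha$.
\end{theorem}

Thus \eqref{eq:hom} holds for all modelled distributions if and only if $\K$ is admissible. The
identity $\cR(\cK F)=\K\cR F$ holds for all of them, with no loss in the reconstruction bound, if
and only if $\K$ is strictly admissible.

\section{Proof of Main result I}\label{sec:pI}

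\subsection{Preliminary tools}
We first see how $\A c$ is used.

\begin{lemma}[Integration]\label{lem:int}
Assume $\A c$. Let $0\le\vartheta\le\theta$ and $\lambda\le t\lesssim1$. If
$[u]_{z,\mu}\lesssim\mu^\alpha(t+\mu+|z-y|)^\vartheta$, then
$[\K u]^c_{y,\lambda}\lesssim\lambda^{\alpha+\beta}t^\vartheta$. For $\lambda\ge1$ we also have
$[\K u]_{y,\lambda}\lesssim1$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$, use $\|\K^*\psi_y^\lambda\|_E\lesssim1$. For $\lambda\le1$, \eqref{eq:loc} holds
at $y$ with $R=R_j$ and $M\lesssim(2^jt)^\vartheta$. By \eqref{eq:pair} and \eqref{eq:adm},
\[
 |\K u(\varphi_y^\lambda)|\lesssim\lambda^\alpha t^\vartheta\sum_j2^{j(\alpha+\vartheta)}\|g_j\|_E
 \lesssim\lambda^{\alpha+\beta}t^\vartheta .\qedhere
\]
\end{proof}

Applying this to \eqref{eq:two}, with $t=\mu+|y-x|$ and scale $\mu$, we obtain
\begin{equation}\label{eq:weak}
 [\K U_x]^c_{y,\mu}\lesssim\mu^{\alpha+\beta}(\mu+|y-x|)^\theta,\qquad
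 [\K U_x]_{y,\mu}\lesssim1\quad\text{for }\mu\ge1 .
\end{equation}
The next two lemmas are variants of \cite[Lemmas~3.15 and~5.11]{BCZ24} that allow integer exponents.
In both, $c\ge0$, $\eta$ is as in Section~\ref{sec:I}, and $h^k(y,\mu)=\partial^kh(\eta_y^\mu)$ for
$|k|\le c$.

\begin{lemma}[Descent]\label{lem:desc}
For $h\in\cD'$, $\mu/2\le\mu'\le\mu$ and $\lambda\le D$,
\begin{gather}
 \Big[h-\sum_{|k|\le c}h^k(y,\mu)\X^k_y\Big]_{y,\mu}\lesssim[h]^c_{y,\mu},\qquad
 |h^k(y,\mu)-h^k(y,\mu')|\lesssim\mu^{-|k|}[h]^c_{y,\mu},\label{eq:d1}\\
 [h]_{y,\lambda}\lesssim[h]_{y,D}+[h]^c_{y,\lambda}
 +\sum_{n\ge0:\ 2^{-n}D\ge\lambda}[h]^c_{y,2^{-n}D}.\label{eq:d2}
\end{gather}
\end{lemma}

\begin{proof}
For $|k|,|l|\le c$ we have $\int\partial^k\eta\,\X^l_0=(-1)^{|k|}\one_{k=l}$, and the same holds with
$\eta$ replaced by $\eta^{\mu'/\mu}$. Hence, for $\psi\in\B^r$, the functions
\[
 \psi-\sum_{|k|\le c}(-1)^{|k|}\X^k_0(\psi)\,\partial^k\eta\qquad\text{and}\qquad
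 \partial^k(\eta-\eta^{\mu'/\mu})
\]
are bounded multiples of elements of $\B^r_c$. Testing $h$ against them at $(y,\mu)$ gives
\eqref{eq:d1}. The first bound in \eqref{eq:d1} yields
$[h]_{y,\lambda}\lesssim[h]^c_{y,\lambda}+\sum_k\lambda^{|k|}|h^k(y,\lambda)|$. Telescope $h^k$ from
$D$ down to $\lambda$ with the second bound, and use $D^{|k|}|h^k(y,D)|\lesssim[h]_{y,D}$. This gives
\eqref{eq:d2}.
\end{proof}

\begin{lemma}[Taylor subtraction]\label{lem:tay}
Let $s\le c$, and suppose that at a point $x$
\begin{equation}\label{eq:weakdiag}
 [h]^c_{x,\mu}\lesssim\mu^s,\qquad[h]_{x,\mu}\lesssim1\quad\text{for }\mu\ge1 .
\end{equation}
Then $\partial^kh(x)$ exists and is $O(1)$ for $|k|<s$, and $|h^k(x,\mu)|\lesssim\ell(\mu)$ for
$|k|=s$. The distribution
\[
 h_{(\mu)}=h-\sum_{|k|<s}\partial^kh(x)\X^k_x-\sum_{|k|=s}h^k(x,\mu)\X^k_x
\]
satisfies $[h_{(\mu)}]_{x,\mu}\lesssim\mu^s$. If in addition
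$[h]^c_{y,\mu}\lesssim\mu^p(\mu+|y-x|)^{s-p}$ for some $p\le s$, then, with $D=\lambda+|y-x|$,
\begin{equation}\label{eq:off}
 [h_{(2D)}]_{y,\lambda}\lesssim\lambda^{p\wedge0}D^{s-p\wedge0}+\one_{p=0}\,D^s\log(D/\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:d1}, $h^k(x,\cdot)$ varies by $O(\mu^{s-|k|})$ on $[\mu/2,\mu]$. For $|k|<s$ it
therefore converges, and $|h^k(x,\mu)-\partial^kh(x)|\lesssim\mu^{s-|k|}$. Summing from scale $1$
gives $|h^k(x,\mu)|\lesssim\ell(\mu)$ for $|k|=s$, and $|h^k(x,\mu)|\lesssim\mu^{s-|k|}$ for $|k|>s$.
The first bound in \eqref{eq:d1} now gives $[h_{(\mu)}]_{x,\mu}\lesssim\mu^s$.

Recentring gives $[h_{(2D)}]_{y,D}\lesssim D^s$. The difference $h-h_{(2D)}$ is a polynomial of
degree $\le c$, and $D\le\mu+|y-x|\le2D$ for $\lambda\le\mu\le D$. So \eqref{eq:d2} bounds the left
side of \eqref{eq:off} by a multiple of
\[
 D^{s-p}\Big(\lambda^p+\sum_{n\ge0:\ 2^{-n}D\ge\lambda}(2^{-n}D)^p\Big).
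\]
The bracket is $O(\lambda^p)$, $O(1+\log(D/\lambda))$ or $O(D^p)$, according as $p<0$, $p=0$ or
$p>0$.
\end{proof}

Multiplication by a shrinking cutoff is not uniformly bounded on $\cC^\alpha$ when $\alpha<-d$. We
repair this by correcting moments.

\begin{lemma}[Localisation]\label{lem:loc}
Let $u$ satisfy \eqref{eq:loc}, and fix $\zeta\in\cD(B(0,2))$. Then $\zeta((\cdot-x)/R)\,u=v+w$,
where $w$ is smooth and supported in $\{R\le|y-x|\le2R\}$, and
\[
 |\partial^lw|\lesssim MR^{\alpha-|l|}\quad\text{for each }l,\qquad
 [v]_{y,\mu}\lesssim M\mu^\alpha\min\{1,R/\mu\}^{d+r+\alpha}\quad\text{for all }y,\mu .
\]
\end{lemma}

\begin{proof}
By scaling we may take $x=0$ and $R=M=1$. Choose $e_k\in\cD(\{1\le|z|\le2\})$ with
$\int e_kz^l\,dz=\one_{k=l}$ for $|k|,|l|<r$. Put $w=\sum_{|k|<r}u(\zeta z^k)e_k$ and $v=\zeta u-w$.
The bound on $w$ is immediate, and so is the bound on $v$ for $\mu\le1$. For $\mu\ge1$ we may
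subtract from $\psi_y^\mu$ its Taylor polynomial of degree $r-1$ at $0$, since $v$ annihilates it.
The remainder is $O(\mu^{-d-r})$ in $C^r(B(0,2))$.
\end{proof}

\begin{lemma}[Jets]\label{lem:jet}
Let $s>0$, $t\ge0$ and $\omega(y)=t+|y-x|$. Let $p$ be smooth where $\omega>0$, with
$|\partial^lp|\lesssim\omega^{s-|l|}$ for each $l$. If $t=0$, set $\partial^kp(x)=0$ for $|k|<s$.
Then $T_yp=\sum_{|k|<s}\partial^kp(y)\X^k_y$ satisfies, uniformly in $t$,
\[
 |\partial^k(p-T_yp)(z)|\lesssim|z-y|^{s-|k|},\qquad|k|<s .
\]
\end{lemma}

\begin{proof}
If $|z-y|\le\omega(y)/2$, Taylor's formula with $n=\lceil s\rceil$ gives the bound
$|z-y|^{n-|k|}\omega(y)^{s-n}\lesssim|z-y|^{s-|k|}$. Otherwise $\omega(y),\omega(z)\le3|z-y|$, and
each term obeys the bound separately.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:germs}}
By \eqref{eq:weak}, Lemma~\ref{lem:tay} applies to $h=\K U_x$ with $s=\gamma'$ and $p=\alpha+\beta$.
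This gives the derivatives and part (1). The germ $H$ is measurable, because $\cD$ is dense in $E$
and $x\mapsto\K^*(\partial^k\eta)_x^\lambda$ is continuous in $E$.

We have $H_x=h_{(2D)}+\sum_{|k|=\gamma'}b^k_x(2D)\X^k_x$, and the sum is $O(D^{\gamma'}\ell(D))$ on
$B(y,\lambda)$. With \eqref{eq:off}, this bounds $[H_x]_{y,\lambda}$ as in \eqref{eq:coh}.

It remains to bound $[H_y]_{y,\lambda}$ by the right side of \eqref{eq:coh}. If $\gamma'\notin\N_0$,
it is $O(\lambda^{\gamma'})$, and $\lambda^{\gamma'}\le\lambda^{\alpha'}D^{\gamma'-\alpha'}$. If
$\gamma'\in\N_0$, it is at most a multiple of
\[
 \lambda^{\gamma'}\ell(\lambda)\le D^{\gamma'}\ell(D)+\lambda^{\gamma'}\log(D/\lambda).
\]
The last term is $O(\lambda^{\alpha'}D^{\gamma'-\alpha'})$ unless $\gamma'=\alpha'=0$, and in that
case $\alpha+\beta=0$. This proves (2).

For (3), note that $H$ satisfies the required bound by (1), and that
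$[\cR F]_{y,\mu}\lesssim\mu^{\bar\alpha}$. If $\bar\alpha>0$, then $\cR F=0$. Otherwise
Lemma~\ref{lem:int} with $\vartheta=\bar\alpha-\alpha$ shows that $h=\K\cR F$ satisfies
\eqref{eq:weakdiag} with $s=\bar\alpha+\beta$ at every point. Lemma~\ref{lem:tay} then gives the
required bound for $\K\cR F$.\qed

\subsection{Proof of Theorem~\ref{thm:char}}
We use Theorem~\ref{thm:nec}, whose proof in Section~\ref{sec:pnec} depends only on
Lemmas~\ref{lem:loc} and~\ref{lem:jet}.

\emph{(i) implies (ii).} Take $H$ from \eqref{eq:H}. For $|k|=\gamma'$, the function
$\partial^k\eta$ annihilates polynomials of degree $\le c_*$. So Lemma~\ref{lem:int} with $c_*$
gives $|b^k_x(\lambda)|\lesssim1$. Hence $H$ is $\gamma'$-homogeneous, and the previous proof gives
\eqref{eq:coh} without the term $\ell(D)$.

It remains to prove $[H_x]_{y,\lambda}\lesssim D^\theta$ when $\alpha+\beta=0$, in which case
$\gamma'=\theta$. If $\theta=0$, then $H_x=\K U_x$ is bounded by assumption. Let $\theta>0$. Apply
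Lemma~\ref{lem:loc} to $U_x$ at the point $y$, with $R=D$, $\zeta=\chi$ and $M\lesssim D^\theta$. The
resulting $v$ has size $O(D^\theta)$ in $\cC^\alpha$, so $|\K v|\lesssim D^\theta$.

The distribution $u=U_x-v$ vanishes in the interior of $B(y,D)$. It therefore satisfies
$[u]_{z,\mu}\lesssim\mu^\alpha(\mu+|z-y|)^\theta$, and Lemma~\ref{lem:int} gives
$[\K u]^c_{y,\mu}\lesssim\mu^\theta$. Now $H_x-\K v$ differs from $\K u$ by a polynomial of degree
$\le c$, and $[H_x-\K v]_{y,D}\lesssim D^\theta$ by recentring. Since $\theta>0$, \eqref{eq:d2} gives
$[H_x-\K v]_{y,\lambda}\lesssim D^\theta$, as required.

\emph{(ii) implies (i).} Test functions in $\B^r_{c_*}$ annihilate $P_x$. So \eqref{eq:nec} holds
with $c_*$, and $\K$ is strictly admissible by Theorem~\ref{thm:nec}.

Let $\alpha+\beta=0$ and $u\in\cC^\alpha$. Since $\K$ has finite range, we may assume that $u$ has
compact support. Consider the one-point germ $F_{x_0}=u$, where $x_0$ is at distance $\rho+1$ from
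this support. As $\K u$ vanishes near $x_0$, homogeneity forces $P_{x_0}=0$. Hence
\[
 [\K u]_{y,\lambda}\le[H_{x_0}-H_y]_{y,\lambda}+[H_y]_{y,\lambda}\lesssim1 ,
\]
so $\K u$ is locally bounded, with the required control.

Finally, let $\K$ be admissible and $\gamma'\notin\N_0$. Then \eqref{eq:hom} gives \eqref{eq:nec}
with $c_*$, so $\K$ is strictly admissible.\qed

\subsection{Proof of Theorem~\ref{thm:zero}}
\emph{Existence.} We adapt the paraproduct construction of \cite[Section~6]{GIP15}; see also
\cite{BH21}. Take $\eta$ with vanishing moments of orders $1,\dots,r$. Set
$\sigma_{-1}=\tau_{-1}=\eta$ and, for $n\ge0$,
\[
 \sigma_n=\eta^{2^{-n-1}}+\eta^{2^{-n}},\qquad\tau_n=\eta^{2^{-n-1}}-\eta^{2^{-n}} .
\]
The series $\sum_{n\ge-1}\sigma_n*\tau_n$ telescopes to the Dirac mass. Define
\[
 \cR F(\psi)=\sum_{n\ge-1}\int F_y\big(\sigma_n(\cdot-y)\big)\,(\tau_n*\psi)(y)\,dy .
\]
With $F_x$ in place of $F_y$, this series sums to $F_x(\psi)$. By coherence, the $n$-th term of
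$(\cR F-F_x)(\psi_x^\lambda)$ is therefore at most a multiple of
$(1+2^n\lambda)^{-\alpha}\|\tau_n*\psi_x^\lambda\|_{L^1}$. The $L^1$ norm is
$O(\min\{1,(2^n\lambda)^{-r}\})$, and it is also $O(2^n\lambda)$ if $\int\psi=0$. As $r>-\alpha$, the
series converges. Its sum is $O(\ell(\lambda))$ in general, and $O(1)$ if $\int\psi=0$.

\emph{Sufficiency.} Let $\cR F$ be any weak reconstruction and $U_x=F_x-\cR F$. Then
$U_x\in\cC^\alpha$ and $[U_x]^0_{y,\mu}\lesssim\mu^\alpha(\mu+|y-x|)^{-\alpha}$. Put
\[
 d_n=U_x\big(\eta_x^{2^{-n}}-\eta_x^{2^{1-n}}\big)=O(1),\qquad
 w=\sum_{n\ge1}d_n\,\chi(2^n(\cdot-x)).
\]
Test the $n$-th term against $\varphi_y^\mu$ with $\int\varphi=0$. The result is $O(2^n\mu)$ if
$2^{-n}\ge\mu$, and $O((2^n\mu)^{-d})$ otherwise. So $w$ is bounded in $\cZ^0$.

Moreover $w(\eta_x^{2^{-n}})=d_1+\dots+d_n+O(1)$, so $v=U_x-w$ satisfies
$v(\eta_x^{2^{-n}})=O(1)$. By \eqref{eq:d1}, $v(\eta_x^\mu)=O(1)$ for all $\mu$. Lemma~\ref{lem:tay}
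with $c=s=0$ and $p=\alpha$ now shows that $v$ satisfies \eqref{eq:two} at $x$, with $\gamma=0$.
Hence $\K v$ satisfies \eqref{eq:weak}. So does $\K w$, because it is bounded in $\cZ^\beta$ and
$\mu^\beta\le\mu^{\alpha+\beta}(\mu+|y-x|)^{-\alpha}$. Thus \eqref{eq:weak} holds for $\K U_x$. This
is the only property of $U$ used in parts (1) and (2) of Theorem~\ref{thm:germs} and in
Theorem~\ref{thm:multi}.

\emph{Necessity.} Every $w\in\cZ^0$ is a weak reconstruction of the zero germ, by \eqref{eq:d2}.
Part (1) of Theorem~\ref{thm:germs} then gives $[\K w]^c_{x,\lambda}\lesssim\lambda^\beta$, so
$\K w\in\cZ^\beta$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\mathsf h$ be the homogeneous distribution that agrees with $\partial^k\K$ near $0$. Its degree
is $-d-\gamma$. Since it is not a polynomial off the origin, there is
$\psi\in\cD(\R^d\setminus\{0\})$ that annihilates polynomials of degree $<r$ and has
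$(\mathsf h*\psi)(0)=1$. By homogeneity we may take $\psi$ supported as close to $0$ as we wish. For
a bounded sequence $\varepsilon$, let
\[
 u_\varepsilon=\sum_{j\ge0}\varepsilon_j\,2^{-j\gamma}\psi(2^j\,\cdot).
\]
Test the $j$-th term at $(y,\mu)$. If $2^{-j}<\mu$, the result is
$O(2^{-j\gamma}(2^j\mu)^{-d-r})$, and it vanishes unless $|y|\le2\mu$. Only boundedly many other
terms contribute, and they have $2^{-j}$ comparable to $\mu+|y|$. As $d+r+\gamma>0$, the series
converges and
\[
 [u_\varepsilon]_{y,\mu}\lesssim(\mu+|y|)^\gamma\le\mu^\alpha(\mu+|y|)^\theta .
\]
So $u_\varepsilon$ satisfies \eqref{eq:two} at $0$. If $\gamma\le0$, it is a reconstruction of the
zero germ. If $\gamma>0$, Lemma~\ref{lem:jet} shows that it is the reconstruction of a modelled
distribution for the polynomial model.

Let $Q(t)=(\mathsf h*\psi)(\eta^t)$. For $t\le1$ we have $Q(t)=1+O(t)$. For $t\ge1$, homogeneity and
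the vanishing moments of $\psi$ give
$Q(t)=t^{-d-\gamma}(\mathsf h*\psi^{1/t})(\eta)=O(t^{-d-\gamma-r})$. Hence, for large $n$,
\begin{equation}\label{eq:sum}
 \partial^k(\K u_\varepsilon)(\eta^{2^{-n}})=\sum_{j\ge0}\varepsilon_jQ(2^{j-n})
 =\sum_{j\le n}\varepsilon_j+O(1).
\end{equation}

(1) Let $\mathcal S$ be the space of real sequences modulo those that are $o(n)$. The partial sums
of bounded sequences span an infinite-dimensional subspace of $\mathcal S$. Indeed, for any $q$,
consider the $q$ sequences equal to the indicator of $\bigcup_m[m!,(m+1)!)$, with $m$ in a given
class modulo $q$. Evaluating at $n=(m+1)!$ shows that their partial sums are independent in
$\mathcal S$. On the other hand, the sequences $(\partial^kv(\eta^{2^{-n}}))_n$ with $v\in V$ form a
finite-dimensional space. By \eqref{eq:sum}, we can choose $\varepsilon$ so that
$\partial^k(\K u_\varepsilon-v)(\eta^{2^{-n}})$ is not $o(n)$ for any $v\in V$. We conclude using
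$|\partial^kh(\eta^\lambda)|\lesssim\lambda^{-N}[h]_{0,\lambda}$.

(2) Take $\varepsilon\equiv1$ and the one-point germ $F_0=u_\varepsilon$. Let $|y|=2^{-n}$. Since
$\partial^k(P_0-P_y)$ is constant, \eqref{eq:sum} gives
$\partial^k(G_0-G_y)(\eta^{2^{-n}}-\eta)=n+O(1)$. The stated bound would make this $o(n)$.

(3) Apply the construction with $(\gamma,N)$ replaced by $(\alpha,0)$ and $\varepsilon\equiv1$. It
gives a compactly supported $u\in\cC^\alpha$ with $\K u(\eta^{2^{-n}})=n+O(1)$. For
$x_0\notin\supp u$, the one-point germ $F_{x_0}=u$ is $(\alpha,\gamma)$-coherent, and
$(G_{x_0}-G_0)(\eta^{2^{-n}})=n+O(1)$.\qed

\section{Proof of Main result II}\label{sec:pII}

\subsection{Proof of Theorem~\ref{thm:multi}}
By \eqref{eq:M} and Lemma~\ref{lem:int} with $\vartheta=\alpha_i-\alpha$, the distribution
$\K\Pi^i_x$ satisfies \eqref{eq:weakdiag} with $s=\alpha_i+\beta$. Lemma~\ref{lem:tay} shows that
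the $A^{ik}_x$ exist and are locally bounded, and it gives \eqref{eq:hatPi} and the bound on $a$.
Together with Theorem~\ref{thm:germs}, this shows that $\hat f$ is locally bounded.

In $\langle\hat f,\hat\Pi\rangle$ the terms $f^iA^{ik}\X^k$ cancel, leaving $\cK F$. Since
$\K\Pi^i_y=\sum_j\K\Pi^j_x\Gamma^{ji}_{xy}$, we also have
\begin{equation}\label{eq:reexp}
 \hat\Pi^i_y-\sum_j\hat\Pi^j_x\Gamma^{ji}_{xy}
 =\sum_{j,l}A^{jl}_x\Gamma^{ji}_{xy}\X^l_x-\sum_kA^{ik}_y\X^k_y
 =\sum_l\X^l_x\hat\Gamma^{li}_{xy}.
\end{equation}
Thus $\hat\Pi_y=\hat\Pi_x\hat\Gamma_{xy}$. The equality $\hat\delta^i=\delta^i$ holds by
construction.

We obtain the remaining bounds by testing a polynomial identity at scale $|x-y|$, as in the
three-point argument of \cite{LOTT24}. Reexpansion gives
\[
 H_y-H_x=(\cK F)_y-(\cK F)_x=\sum_i\delta^i_{xy}\hat\Pi^i_x+\sum_l\hat\delta^l_{xy}\X^l_x .
\]
Let $\tilde H_x$, $\tilde H_y$ and $\tilde\Pi^i_x$ be the distributions inside the brackets in
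\eqref{eq:hom} and \eqref{eq:hatPi}, with $\lambda=t$. Then
$\tilde H_y-\tilde H_x-\sum_i\delta^i_{xy}\tilde\Pi^i_x$ is the polynomial
\[
 P=\sum_l\hat\delta^l_{xy}\X^l_x+\sum_i\delta^i_{xy}\sum_{|k|=\alpha_i+\beta}a^{ik}_x(t)\X^k_x
 +\sum_{|k|=\gamma'}\big(b^k_x(t)\X^k_x-b^k_y(t)\X^k_y\big),
\]
which has degree $\le c$. The ball $B(x,t/2)$ lies in both $B(x,t)$ and $B(y,t)$. Recentring in
\eqref{eq:hom} and \eqref{eq:hatPi} therefore gives $[P]_{x,t/2}\lesssim t^{\gamma'}$. It follows
that
\[
 |\partial^lP(x)|=|\partial^lP(\eta_x^{t/2})|\lesssim t^{\gamma'-|l|}.
\]
For $|l|<\gamma'$ this is \eqref{eq:hatf}.

If $\Gamma$ satisfies the analytic bound, then by \eqref{eq:hatPi} the left side of \eqref{eq:reexp}
has $[\,\cdot\,]_{x,t/2}\lesssim t^{\alpha_i+\beta}\ell(t)$. The logarithm is absent if $a$ is
bounded. The same argument then bounds $\hat\Gamma^{li}_{xy}$.\qed

\subsection{Proof of Theorem~\ref{thm:nec}}\label{sec:pnec}
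We may increase $r$, so we assume $r>-\alpha$. Fix $x$ in a compact set, $\lambda\in(0,1]$ and
$\varphi\in\B^r_c$. Put $G=\K^*\varphi_x^\lambda$ and $\omega(y)=\lambda+|y-x|$. All constants below
are independent of $x$, $\lambda$ and $\varphi$. We produce by duality a distribution that measures
the best decomposition of $G$, and then write it as a sum of five reconstructions.

\smallskip\noindent\emph{Step 1: duality.}
On the space of $g\in E$ supported in $B(x,2R_J)$, define the seminorm
\[
 \nu(g)=\inf\Big\{\sum_{j=0}^JR_j^\gamma\|g_j\|_E:\ g=\sum_{j=0}^J(g_j)_x^{R_j},\
 \supp g_j\subset B(0,2)\Big\}.
\]
We must prove that $\nu(G)\lesssim\lambda^{\gamma+\beta}$. By the Hahn--Banach theorem there is a
linear form $L$ with $|L|\le\nu$ and $L(G)=\nu(G)$. Set $u(g)=L(\chi((\cdot-x)/R_J)g)$ for $g\in E$.
Since $R_J$ is comparable to $1$, the form $u$ is bounded in $E'$. It is supported in $B(x,2R_J)$,
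and
\[
 \K u(\varphi_x^\lambda)=u(G)=\nu(G).
\]
We claim that
\begin{equation}\label{eq:star}
 [u]_{y,\mu}\lesssim\mu^\alpha(\omega(y)+\mu)^\theta .
\end{equation}
If $\omega(y)+\mu>R_J$, this follows from the bound in $E'$. Otherwise, let $j$ be least with
$R_j\ge\omega(y)+\mu$. For $\psi\in\B^r$ we have $\psi_y^\mu=g_x^{R_j}$, where $g$ is supported in
$B(0,1)$ and $\|g\|_E\lesssim(\mu/R_j)^\alpha$ by \eqref{eq:interp}. So
$|u(\psi_y^\mu)|\le\nu(\psi_y^\mu)\lesssim\mu^\alpha R_j^\theta$, which proves the claim.

\smallskip\noindent\emph{Step 2: annular decomposition.}
With \eqref{eq:part} we have $u=\sum_{j=0}^{J+1}\chi_ju$. Lemma~\ref{lem:loc}, with $R=R_j$ and
$M\lesssim R_j^\theta$, gives $\chi_ju=v_j+w_j$, both terms being supported in $\Omega_j$. For any
set $S$ of indices and $\vartheta\in\{0,\theta\}$,
\begin{equation}\label{eq:vS}
 \Big[\sum_{j\in S}R_j^{\vartheta-\theta}v_j\Big]_{y,\mu}\lesssim\mu^\alpha(\omega(y)+\mu)^\vartheta .
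\end{equation}
Indeed, the $j$-th term is $O(\mu^\alpha R_j^\vartheta\min\{1,R_j/\mu\}^{d+r+\alpha})$. The terms
with $R_j<\mu$ sum to $O(\mu^{\alpha+\vartheta})$. Among the others, only boundedly many $\Omega_j$
meet $B(y,\mu)$, and these have $R_j\lesssim\omega(y)+\mu$.

\smallskip\noindent\emph{Step 3: the rough part is a sum of Young products.}
Fix $a\in\{0,1,2,3\}$ and let $S$ be the set of indices $j\equiv a\pmod4$. Let $\tilde\chi_j$ be
rescaled cutoffs equal to $1$ near $\Omega_j$ and supported in $\{R_j/3\le|y-x|\le3R_j\}$, or in
$B(x,3\lambda)$ if $j=0$. For $j\in S$ their supports are disjoint. Define
\[
 \xi=\sum_{j\in S}R_j^{-\theta}v_j,\qquad p=\sum_{j\in S}R_j^\theta\tilde\chi_j,\qquad
 \text{so that}\quad p\,\xi=\sum_{j\in S}v_j .
\]
By \eqref{eq:vS}, $\xi$ is bounded in $\cC^\alpha$. Hence $\Pi^k_y=\xi\X^k_y$, $|k|<\theta$, is a
bounded Hairer model with homogeneities $\alpha+|k|$ and $\Gamma=\Gamma^\poly$. Since
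$|\partial^lp|\lesssim\omega^{\theta-|l|}$, Lemma~\ref{lem:jet} shows that $f^k=\partial^kp$ is a
bounded modelled distribution of order $\gamma$. Its germ is $F_y=(T_yp)\,\xi$. If $\theta=0$, the
model is empty and $T_yp=0$.

We check that $p\xi$ is a reconstruction of $F$, with a uniform constant. If $\mu\le\omega(y)/2$,
then $|\partial^l(p-T_yp)|\lesssim\mu^{\theta-|l|}$ on $B(y,\mu)$ for all $|l|\le r$. Therefore
\[
 [p\xi-F_y]_{y,\mu}\lesssim\mu^\theta[\xi]_{y,\mu}\lesssim\mu^\gamma .
\]
If $\mu>\omega(y)/2$, then $[p\xi]_{y,\mu}\lesssim\mu^\gamma$ by \eqref{eq:vS}, and
$[F_y]_{y,\mu}\lesssim\sum_{|k|<\theta}\omega(y)^{\theta-|k|}\mu^{\alpha+|k|}\lesssim\mu^\gamma$.

Choose $x'$ with $|x'-x|=4R_a\le32\lambda$. The function $p$ vanishes near $x'$, so $F_{x'}=0$.
Applying \eqref{eq:nec} at $x'$ with scale $33\lambda$ and recentring, we get
\[
 \Big|\K\Big(\sum_{j\in S}v_j\Big)(\varphi_x^\lambda)\Big|\lesssim\lambda^{\gamma+\beta}.
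\]

\smallskip\noindent\emph{Step 4: the smooth part.}
The function $w=\sum_jw_j$ vanishes near $x$ and satisfies
$|\partial^lw|\lesssim\omega^{\gamma-|l|}$. If $\gamma>0$, Lemma~\ref{lem:jet} shows that $w$ is the
reconstruction of a bounded modelled distribution for the polynomial model, whose germ vanishes at
$x$. If $\gamma\le0$, then $[w]_{y,\mu}\lesssim\mu^\gamma$. For $\mu\le\omega(y)/2$ this follows from
the pointwise bound, and for larger $\mu$ from \eqref{eq:star}, \eqref{eq:vS} and $w=u-\sum_jv_j$.
So $w$ is a reconstruction of the zero germ. In both cases \eqref{eq:nec} gives
$|\K w(\varphi_x^\lambda)|\lesssim\lambda^{\gamma+\beta}$.

Adding the five contributions, we obtain
$\nu(G)=\K u(\varphi_x^\lambda)\lesssim\lambda^{\gamma+\beta}$.\qed

\appendix
\section{Proof of the criteria for admissibility}

\subsection{Convolutions}
We prove Theorem~\ref{thm:crit}(1). Let $\|g\|_{(\lambda)}=\int|g(z)|(1+|z|/\lambda)^\theta dz$, so
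that $\|g*g'\|_{(\lambda)}\le\|g\|_{(\lambda)}\|g'\|_{(\lambda)}$. Condition \eqref{eq:LP} reads
$\|\Delta_n\K\|_{(2^{-n})}\lesssim2^{-n\beta}$.

\emph{Sufficiency.} Let $r>-\beta$, $c+1>\beta+\theta$, $c\ge0$ and $\varphi\in\B^r_c$. Write
$\K*\varphi^\lambda=\sum_n\Delta_n\K*\tilde\Delta_n\varphi^\lambda$, where $\tilde\Delta_n$ are
enlarged blocks. For $2^{-n}\le\lambda$, the smoothness of $\varphi$ gives
$\|\tilde\Delta_n\varphi^\lambda\|_{(\lambda)}\lesssim(2^n\lambda)^{-r}$, and
$\|\cdot\|_{(\lambda)}\le\|\cdot\|_{(2^{-n})}$. For $2^{-n}>\lambda$, its vanishing moments give
$\|\tilde\Delta_n\varphi^\lambda\|_{(2^{-n})}\lesssim(2^n\lambda)^{c+1}$, and
$\|\cdot\|_{(\lambda)}\le(2^n\lambda)^{-\theta}\|\cdot\|_{(2^{-n})}$. Summing two geometric series,
\begin{equation}\label{eq:W}
 \|\K*\varphi^\lambda\|_{(\lambda)}\lesssim\lambda^\beta .
\end{equation}
Now let $q>-\alpha$ and $\varphi\in\B^{r+q}_c$. Put $G=\K^*\varphi_x^\lambda$ and
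$g_j=R_j^d\,(\chi_jG)(x+R_j\,\cdot)$, so that $G=\sum_{j\le J}(g_j)_x^{R_j}$. By \eqref{eq:interp}
with $t=2^{-j}$,
\[
 \sum_j2^{j\gamma}\|g_j\|_E\lesssim\sum_{|l|\le q}\sum_j2^{j\theta}
 \int_{\Omega_j}\lambda^{|l|}|\partial^lG|
 \lesssim\sum_{|l|\le q}\big\|\lambda^{|l|}\partial^lG(x-\cdot)\big\|_{(\lambda)}.
\]
This is $O(\lambda^\beta)$, by \eqref{eq:W} applied to the functions
$(\partial^l\varphi)(-\,\cdot)\in\B^r_c$.

\emph{Necessity.} Assume $\A c$, with $c\ge r$. Apply a high power of the Laplacian to an even,
nonnegative, nonzero test function supported in $B(0,1/2)$, and normalise. This gives an even
$\varphi\in\B^r_c$ whose Fourier transform does not vanish on $\{1/2\le|\xi|\le2\}$. Let
$\lambda=2^{-n}$ and
\[
 \mathsf k=\K*\varphi^\lambda*\varphi^\lambda,\qquad
 \sigma(y)=(\lambda+|y|)^\theta\operatorname{sign}\mathsf k(-y),\qquad
 u=\lambda^\alpha\,\sigma*\varphi^\lambda .
\]
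For $\psi\in\B^r$ we have $\|\varphi^\lambda*\psi_z^\mu\|_{L^1}\lesssim\min\{1,\lambda/\mu\}^r$.
Hence $[u]_{z,\mu}\lesssim\mu^\alpha(\lambda+\mu+|z|)^\theta$, and Lemma~\ref{lem:int} gives
\[
 \lambda^{\alpha+\theta}\|\mathsf k\|_{(\lambda)}=\K u(\varphi^\lambda)
 \lesssim\lambda^{\alpha+\beta+\theta}.
\]
For $n\ge1$ we have $\Delta_n\K=\mathsf k*\kappa^\lambda$ with a fixed Schwartz function $\kappa$, so
$\|\Delta_n\K\|_{(\lambda)}\lesssim\lambda^\beta$. Finally, $\Delta_0\K$ is a Schwartz function.\qed

\subsection{Kernels with off-diagonal bounds}
We prove Theorem~\ref{thm:crit}(2). An admissible operator maps $\cC^\alpha$ to
$\cZ^{\alpha+\beta}$, by Lemma~\ref{lem:int} with $\vartheta=0$.

Conversely, assume this mapping property. Let $\varphi\in\B^r_c$, with $r$ large and
$c\ge\max\{m-1,\alpha+\beta\}$, and let $G=\K^*\varphi_x^\lambda$. Taylor expansion of the kernel in
its first variable gives
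\begin{equation}\label{eq:far}
 |\partial^lG(y)|\lesssim\lambda^m|y-x|^{\beta-d-m-|l|},\qquad|y-x|\ge2\lambda,\ |l|\le q .
\end{equation}
Set $g_0=0$, $g_1=R_1^d\,\chi\,G(x+R_1\,\cdot)$ and $g_j=R_j^d\,(\chi_jG)(x+R_j\,\cdot)$ for
$j\ge2$. Then $G=\sum_{j\le J}(g_j)_x^{R_j}$. For $j\ge2$, \eqref{eq:far} and \eqref{eq:interp} give
$\|g_j\|_E\lesssim\lambda^\beta2^{j(\beta-m)}$. This is summable against $2^{j\gamma}$, because
$m>\gamma+\beta$.

It remains to bound $g_1$. Let $u_0$ lie in the unit ball of $E'$. Apply Lemma~\ref{lem:loc} to
$u_0((\cdot-x)/R_1)$, with $R=R_1$, $\zeta=\chi$ and $M\lesssim\lambda^{-\alpha}$. Then
$u_0(g_1)=v(G)+w(G)$. The function $w$ is bounded and supported in
$\{2\lambda\le|y-x|\le4\lambda\}$, so $|w(G)|\lesssim\lambda^\beta$ by \eqref{eq:far}. The
distribution $v$ has size $O(\lambda^{-\alpha})$ in $\cC^\alpha$, so
$|v(G)|=|\K v(\varphi_x^\lambda)|\lesssim\lambda^{-\alpha}\lambda^{\alpha+\beta}$. Therefore
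$\|g_1\|_E\lesssim\lambda^\beta$.\qed

\end{document}
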